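\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rd}{\bR^d}
\newcommand{\rdd}{{\bR^{2d}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\latt}{\Lambda}
\newcommand{\duall}{{\Lambda^{\circ}}}
\newcommand{\vf}{\varphi}
\newcommand{\bba}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\bbc}{\mathbf{c}}
\newcommand{\twi}{\,\natural\,}
\newcommand{\imp}{$\,\Rightarrow\,$}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Gr\"ochenig's theorem on fourteen
equivalent conditions for a Gabor frame, for every lattice in $\rdd$ and every
window in $M^1(\rd)$. The original proof rests on Wiener's Lemma for twisted
convolution, its counterpart for the rotation algebra, and the Ron--Shen
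duality. We replace all three by one elementary estimate for a geometric series.
\end{abstract}

\title{Gabor Frames without Inequalities via a Geometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gabor frame, modulation space, twisted convolution, geometric series}
\maketitle

\section{Introduction}

The most elementary way to invert an operator is to sum a geometric series. The
method has one weakness: it depends on the norm. Convergence on a Hilbert space
usually says nothing about convergence on a space of test functions or of
distributions.

For the operators attached to a Gabor system this weakness disappears, and for a
simple reason. We use this fact to prove the main theorem of Gr\"ochenig's
paper~\cite{gro07}. The theorem lists fourteen equivalent properties of a Gabor
system over a lattice with a window in $M^1$. One is the frame property, and
several others ask only that some operator be injective on $M^\infty$ or on
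$\ell^\infty$.

The proof in~\cite{gro07} quotes three substantial theorems. Two are due to
Gr\"ochenig and Leinert~\cite{GL04}, namely Wiener's Lemma for twisted
convolution and Wiener's Lemma for the rotation algebra. They were obtained from
the symmetry of nilpotent group algebras, amenability, and a lemma of Hulanicki;
see~\cite{austad,balan} for extensions. The third is the duality
principle~\cite{DLL95,FK98,janssen95,RS97}, whose streamlined proof in~\cite{GK}
passes through the duality of Bessel sequences and the Wexler--Raz relations.
Later versions of the theorem for non-uniform sets~\cite{GOR15} and for localized
frames~\cite{BKS} also depend on results of Wiener type.

We use none of these theorems. The frame operator and the Gramian over the
adjoint lattice are both described by the same summable sequence $\bba$. If
either operator is invertible, then its geometric series converges in operator
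norm, and by counting supports we find that the corresponding series of sequences
converges in $\ell^1$. So $\bba$ has a summable inverse, and the fourteen
conditions follow in a few lines.

The count has a history. Estimates of spectral radii in group algebras by the
size of product sets go back to Hulanicki~\cite{hul66}, and Balan~\cite{balan}
used the size of supports for finite sums of time-frequency shifts. The closest
result is due to Jaur\'e~\cite[Prop.~5.1]{jaure}, who uses the same decomposition
and the same count as in Lemma~\ref{geom} below, for the regular representation
of a discrete group. Our observation is that the count needs only a
submultiplicative norm between the $\ell^\infty$-norm and the $\ell^1$-norm. It
therefore applies directly to the frame operator as well as to the Gramian. No
spectrum has to be transferred from one representation to the other, and the
duality principle needs no proof of its own.

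Section~2 contains the definitions and two preliminary facts, and Section~3 states
the theorem. The proof occupies Section~4. In Section~5 we add an example and a
quantitative consequence.

\section{Gabor Systems and Modulation Spaces --- Basic Facts}

For $z=(z_1,z_2)\in\rd\times\rd$ let $\pi(z)f(t)=e^{2\pi i z_2\cdot t}f(t-z_1)$.
These unitary operators on $L^2=L^2(\rd)$ are strongly continuous in $z$ and
satisfy
\begin{equation}\label{comm}
\pi(z)\pi(w)=\omega(z,w)\,\pi(z+w)=\chi_w(z)\,\pi(w)\pi(z),
\end{equation}
where $\omega(z,w)=e^{-2\pi i z_1\cdot w_2}$ and
$\chi_w(z)=e^{2\pi i(w_1\cdot z_2-z_1\cdot w_2)}$.

We fix a lattice $\latt=L\bZ^{2d}$, $L\in\mathrm{GL}(2d,\bR)$, with fundamental
domain $Q=L[0,1)^{2d}$ of volume $s=|\det L|$. The \emph{adjoint lattice} $\duall$
consists of those $\mu$ for which $\pi(\mu)$ commutes with all $\pi(\lambda)$,
$\lambda\in\latt$. By~\eqref{comm} this means that $\chi_\mu=1$ on $\latt$. Thus
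the functions $\chi_\mu$, $\mu\in\duall$, are exactly the characters of the torus
$\rdd/\latt$, each listed once.

\begin{definition}
Let $\Gamma\subseteq\rdd$ be a lattice. The \emph{coefficient operator} and the
\emph{synthesis operator} of the Gabor system
$\cG(g,\Gamma)=\{\pi(\lambda)g:\lambda\in\Gamma\}$ are
\[
C_{g,\Gamma}f=\big(\langle f,\pi(\lambda)g\rangle\big)_{\lambda\in\Gamma},
\qquad
D_{g,\Gamma}\bbc=\sum_{\lambda\in\Gamma}c_\lambda\pi(\lambda)g .
\]
Its \emph{frame operator} is $S_{g,\Gamma}=D_{g,\Gamma}C_{g,\Gamma}$, and its
\emph{Gramian} is $G_{g,\Gamma}=C_{g,\Gamma}D_{g,\Gamma}$. The system is a
\emph{frame} if, for some $0<A\le B$,
\[
A\|f\|_2^2\le\|C_{g,\Gamma}f\|_2^2\le B\|f\|_2^2\qquad\text{for all }f\in L^2 .
\]
It is a \emph{Riesz sequence} if, for some $0<A\le B$,
\[
A\|\bbc\|_2^2\le\|D_{g,\Gamma}\bbc\|_2^2\le B\|\bbc\|_2^2
\qquad\text{for all finitely supported }\bbc .
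\]
\end{definition}

\textbf{Modulation Spaces.} Let $\vf(t)=2^{d/4}e^{-\pi|t|^2}$ and
$\vf_z=\pi(z)\vf$, so that $|\langle\vf_z,\vf_w\rangle|=e^{-\pi|z-w|^2/2}$.

\begin{definition}
The \emph{modulation space} $M^p$ consists of the tempered distributions $f$ on
$\rd$ for which $z\mapsto\langle f,\vf_z\rangle$ is in $L^p(\rdd)$. The $L^p$-norm
of this function is $\|f\|_{M^p}$.
\end{definition}

We quote only two facts from time-frequency analysis. The first is the
orthogonality relation \cite[Thm.~3.2.1]{book}, a form of Plancherel's theorem:
for $f,g,\gamma,h\in L^2$,
\begin{equation}\label{orth}
\int_\rdd\langle f,\pi(z)g\rangle\,\langle\pi(z)\gamma,h\rangle\,dz
=\langle f,h\rangle\,\langle\gamma,g\rangle ,
\end{equation}
and the integral converges absolutely. The second is the basic description of the
spaces \cite[Ch.~11 and~12]{book}: $M^1$ is a Banach space continuously embedded in
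$M^2=L^2$, each $\pi(z)$ acts isometrically on it, and its dual is $M^\infty$ under
a pairing that extends the inner product. Adjoints always refer to such
sesquilinear pairings.

The following lemma is standard. We include the proof for completeness.

\begin{lemma}\label{bound}
For every lattice $\Gamma$ there is a constant $K$ such that
\begin{equation}\label{sample}
\|C_{g,\Gamma}f\|_1\le K\|f\|_{M^1}\|g\|_{M^1}\qquad\text{for all }f,g\in M^1 .
\end{equation}
For $g\in M^1$ and $p=1,2,\infty$, the operators
$C_{g,\Gamma}:M^p\to\ell^p(\Gamma)$ and $D_{g,\Gamma}:\ell^p(\Gamma)\to M^p$ are
bounded. For $p=1,2$, the adjoint of each of them is the other one, taken with the
conjugate exponent.
\end{lemma}

\begin{proof}
Two applications of~\eqref{orth} give
\[
|\langle f,\pi(\lambda)g\rangle|\le\iint|\langle f,\vf_z\rangle|\,
e^{-\pi|z-w-\lambda|^2/2}\,|\langle\vf_w,g\rangle|\,dz\,dw .
\]
The periodization of a Gaussian is bounded, so summation over $\lambda$
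yields~\eqref{sample}. The triangle inequality shows that
$D_{g,\Gamma}:\ell^1\to M^1$ is bounded. For finitely supported $\bbc$ we also have
\[
\|D_{g,\Gamma}\bbc\|_2^2\le\sum_{\lambda,\lambda'\in\Gamma}
|c_\lambda|\,|c_{\lambda'}|\,|\langle g,\pi(\lambda'-\lambda)g\rangle|
\le\|C_{g,\Gamma}g\|_1\,\|\bbc\|_2^2 .
\]
The remaining assertions follow by duality from
$\langle D_{g,\Gamma}\bbc,f\rangle=\langle\bbc,C_{g,\Gamma}f\rangle$. For
$\bbc\in\ell^\infty$ the series $D_{g,\Gamma}\bbc$ converges in the weak$^*$ sense,
by~\eqref{sample}.
\end{proof}

For $\bbc\in\ell^\infty(\duall)$ and $f\in M^1$ we write
\[
\pi(\bbc)f=\sum_{\mu\in\duall}c_\mu\pi(\mu)f=D_{f,\duall}\bbc .
\]
By~\eqref{sample}, $\pi(\bbc)$ is bounded from $M^1$ to $M^\infty$. If
$\bbc\in\ell^1(\duall)$, the same series defines an operator of norm at most
$\|\bbc\|_1$ on $M^1$ and on $L^2$. The coefficients can be recovered by averaging.

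\begin{prop}\label{coeff}
For $\bbc\in\ell^\infty(\duall)$ and $\mu\in\duall$,
\[
c_\mu=\frac1s\int_Q\langle\pi(\bbc)\vf_z,\pi(\mu)\vf_z\rangle\,dz .
\]
In particular, $\pi(\bbc)=0$ implies $\bbc=0$, and
$\|\bbc\|_\infty\le\|\pi(\bbc)\|_{L^2\to L^2}$ for $\bbc\in\ell^1(\duall)$.
\end{prop}

\begin{proof}
By~\eqref{comm}, $\pi(\nu)\vf_z=\overline{\chi_\nu(z)}\,\pi(z)\vf_\nu$. Hence the
integrand is the uniformly convergent series
$\sum_{\nu\in\duall}c_\nu\langle\vf_\nu,\vf_\mu\rangle\,
\overline{\chi_\nu(z)}\chi_\mu(z)$. The term $\nu=\mu$ equals $c_\mu$, and all
other terms have mean zero on $Q$.
\end{proof}

\section{The Characterizations of Gabor Frames}

We keep the numbering of \cite[Thm.~3.1]{gro07}.

\begin{tm}[Gr\"ochenig]\label{char}
For a lattice $\latt\subseteq\rdd$ and a non-zero window $g\in M^1$, the following
conditions are equivalent.
\begin{itemize}
\item[(i)] $\cG(g,\latt)$ is a frame for $L^2$.
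\item[(ii)] $S_{g,\latt}:M^1\to M^1$ is invertible.
\item[(iii)] $S_{g,\latt}:M^\infty\to M^\infty$ is invertible.
\item[(iv)] $S_{g,\latt}:M^\infty\to M^\infty$ is injective.
\item[(v)] $C_{g,\latt}:M^\infty\to\ell^\infty(\latt)$ is injective.
\item[(vi)] $D_{g,\latt}:\ell^1(\latt)\to M^1$ has dense range.
\item[(vii)] $D_{g,\latt}:\ell^1(\latt)\to M^1$ is surjective.
\item[(viii)] $D_{g,\duall}:\ell^\infty(\duall)\to M^\infty$ is injective.
\item[(ix)] $C_{g,\duall}:M^1\to\ell^1(\duall)$ has dense range.
\item[(x)] $C_{g,\duall}:M^1\to\ell^1(\duall)$ is surjective.
\item[(xi)] $G_{g,\duall}:\ell^1(\duall)\to\ell^1(\duall)$ is invertible.
\item[(xii)] $G_{g,\duall}:\ell^\infty(\duall)\to\ell^\infty(\duall)$ is invertible.
\item[(xiii)] $G_{g,\duall}:\ell^\infty(\duall)\to\ell^\infty(\duall)$ is injective.
\item[(xiv)] $\cG(g,\duall)$ is a Riesz sequence in $L^2$.
\end{itemize}
\end{tm}

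\textbf{Discussion of Theorem~\ref{char}.}

1. The preprint of~\cite{gro07} has $\ell^1(\latt)$ in (ix) and (x). This is a
misprint, since $C_{g,\duall}f$ is indexed by $\duall$.

2. In~\cite{gro07} the three theorems named in the introduction supply the steps
(xiv)\imp(xi), (i)\imp(ii), and (i)$\,\Leftrightarrow\,$(xiv). Here (i) and (xiv)
enter the chain of implications together, through Lemma~\ref{geom}, and they are
recovered together from (ix).

3. From~\cite{gro07} we retain the routine arguments with adjoints, the commutation
argument for (vi)\imp(viii), and the idea of applying (ix) to the unit sequence.
Proposition~\ref{coeff} is a quantitative form of the Fourier series argument for
\cite[Prop.~2.3]{gro07}. For $\mu=0$ it expresses the canonical trace of the
rotation algebra, cf.~\cite{DLL95,rieffel88}. We also use Janssen's representation,
which is proved in Lemma~\ref{rep}.

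\section{Proof of Theorem~\ref{char}}

Unless indicated otherwise, sequences in this section are indexed by $\duall$.

\subsection{Twisted Convolution and the Geometric Series}

The \emph{twisted convolution} of $\bbc\in\ell^p$ and $\bbb\in\ell^1$ is
\[
(\bbc\twi\bbb)_\mu=\sum_{\nu\in\duall}c_\nu\,b_{\mu-\nu}\,\omega(\nu,\mu-\nu).
\]
It is supported in $\operatorname{supp}\bbc+\operatorname{supp}\bbb$, and
$\|\bbc\twi\bbb\|_p\le\|\bbc\|_p\|\bbb\|_1$. By~\eqref{comm} we have
$\pi(\bbc\twi\bbb)=\pi(\bbc)\pi(\bbb)$ for $\bbb,\bbc\in\ell^1$. Since $\pi$ is
injective, the product is associative, and $\ell^1$ is a Banach algebra. Its unit
$\delta$ is the indicator function of $\{0\}$, and $\bbb^n$ denotes a power in this
algebra.

Write $R(\bbb)\bbc=\bbc\twi\bbb$. Then $R(\bbb\twi\bbb')=R(\bbb')R(\bbb)$ on
$\ell^1$, and by density on $\ell^2$. Each of the two norms
\begin{equation}\label{norms}
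N(\bbb)=\|\pi(\bbb)\|_{L^2\to L^2}\qquad\text{and}\qquad
N(\bbb)=\|R(\bbb)\|_{\ell^2\to\ell^2}
\end{equation}
satisfies, for all $\bbb,\bbc\in\ell^1$,
\begin{equation}\label{axioms}
N(\bbb\twi\bbc)\le N(\bbb)N(\bbc),\qquad
\|\bbb\|_\infty\le N(\bbb)\le\|\bbb\|_1 .
\end{equation}
The lower bound is Proposition~\ref{coeff} for the first norm, and it follows from
$R(\bbb)\delta=\bbb$ for the second. We now come to the counting argument
(cf.~\cite{hul66} and \cite[Prop.~5.1]{jaure}).

\begin{lemma}\label{geom}
Let $N$ be a norm on $\ell^1$ satisfying~\eqref{axioms}. If $\bbb\in\ell^1$ and
$q>N(\bbb)$, then there is an $m$ such that
\[
\|\bbb^n\|_1\le(n+1)^m q^n\qquad\text{for all }n\ge1 .
\]
In particular, if $N(\bbb)<1$, then $\delta-\bbb$ is invertible in $\ell^1$.
\end{lemma}

\begin{proof}
Choose a finite set $F\subseteq\duall$ containing $0$ and so large that the tail
$\tau=\sum_{\mu\notin F}|b_\mu|$ satisfies $N(\bbb)+2\tau\le q$. Let $m=\#F$. Write
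$\bbb=\sum_{j\ge0}\bbb_j$, where $\bbb_0$ is the restriction of $\bbb$ to $F$ and
$\bbb_1,\bbb_2,\dots$ are its restrictions to the individual points outside $F$.
Every $\bbb_j$ is supported in a translate of $F$, and
\[
\sum_{j\ge0}N(\bbb_j)\le N(\bbb_0)+\tau\le N(\bbb)+2\tau\le q .
\]

A product $\bbb_{j_1}\twi\cdots\twi\bbb_{j_n}$ is supported in a translate of the
$n$-fold sum $F+\dots+F$. This set has at most $(n+1)^m$ elements, because each
point of $F$ occurs between $0$ and $n$ times in a sum. By~\eqref{axioms}, every
entry of the product has modulus at most $N(\bbb_{j_1})\cdots N(\bbb_{j_n})$. The
expansion of $\bbb^n$ into these products converges absolutely in $\ell^1$, since
$\sum_j\|\bbb_j\|_1=\|\bbb\|_1$. Therefore
\[
\|\bbb^n\|_1\le(n+1)^m\sum_{j_1,\dots,j_n}N(\bbb_{j_1})\cdots N(\bbb_{j_n})
\le(n+1)^mq^n .
\]
If $N(\bbb)<1$, take $q<1$. Then $\sum_{n\ge0}\bbb^n$ converges in $\ell^1$ and is
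the inverse of $\delta-\bbb$.
\end{proof}

\subsection{The Gramian and the Frame Operator}

The next two identities are classical. The second is Janssen's
representation~\cite{FK98,janssen95,rieffel88}, and we give the usual proof by
Fourier series, as in~\cite{GK}.

\begin{lemma}\label{rep}
Let $g,\gamma\in M^1$ and $\bbb=C_{g,\duall}\gamma$. Then $\bbb\in\ell^1$ and
\[
C_{g,\duall}D_{\gamma,\duall}=R(\bbb)\ \text{ on }\ell^2,\qquad
s\,D_{\gamma,\latt}C_{g,\latt}=\pi(\bbb)\ \text{ on }L^2 .
\]
\end{lemma}

\begin{proof}
By~\eqref{sample}, $\bbb\in\ell^1$. The first identity holds because \eqref{comm}
gives $\langle\pi(\nu)\gamma,\pi(\mu)g\rangle=b_{\mu-\nu}\,\omega(\nu,\mu-\nu)$.

For the second, fix $f,h\in L^2$ and set
\begin{align*}
\Phi(z)&=\langle D_{\gamma,\latt}C_{g,\latt}\,\pi(z)^*f,\pi(z)^*h\rangle\\
&=\sum_{\lambda\in\latt}\langle f,\pi(z+\lambda)g\rangle\,
\langle\pi(z+\lambda)\gamma,h\rangle .
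\end{align*}
The first line shows that $\Phi$ is continuous, and the second that it is the
periodization of an integrable function. By~\eqref{comm},
$\overline{\chi_\mu(z)}\langle f,\pi(z)g\rangle
=\langle\pi(\mu)f,\pi(z)\pi(\mu)g\rangle$. So for $\mu\in\duall$ the
relation~\eqref{orth} yields
\[
\int_Q\Phi\,\overline{\chi_\mu}\,dz
=\int_\rdd\langle\pi(\mu)f,\pi(z)\pi(\mu)g\rangle\langle\pi(z)\gamma,h\rangle\,dz
=b_\mu\langle\pi(\mu)f,h\rangle .
\]
These numbers are absolutely summable, so $\Phi$ equals its Fourier series
everywhere. At $z=0$ we obtain $s\,\Phi(0)=\langle\pi(\bbb)f,h\rangle$.
\end{proof}

\subsection{Plan of the Proof}

Put $\bba=C_{g,\duall}g$. Lemma~\ref{rep} with $\gamma=g$ says that
\begin{equation}\label{SG}
s\,S_{g,\latt}=\pi(\bba),\qquad G_{g,\duall}=R(\bba)
\end{equation}
on $L^2$ and $\ell^2$, and hence on the subspaces $M^1$ and $\ell^1$. We add one
condition to the list:
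\begin{itemize}
\item[$(*)$] $\bba$ is invertible in the algebra $\ell^1$.
\end{itemize}
The following implications show that each of the fourteen conditions follows from
$(*)$ and leads back to $(*)$:
\begin{gather}
\text{(i) or (xiv)}\Rightarrow(*)\Rightarrow\text{(ii) and (xi)},\notag\\
\text{(ii)\imp(iii)\imp(iv)\imp(v)\imp(vi)},\quad
\text{(ii)\imp(vii)\imp(vi)},\label{chain1}\\
\text{(xi)\imp(xii)\imp(xiii)\imp(viii)\imp(ix)},\quad
\text{(xi)\imp(x)\imp(ix)},\label{chain2}\\
\text{(vi)\imp(viii)},\qquad\text{(ix)\imp(i) and (xiv)}.\notag
\end{gather}

\subsection{Proof}\mbox{}

\smallskip
\textbf{(i) or (xiv)\imp$(*)$.} Let $T=\pi(\bba)$ in the first case and $T=R(\bba)$
in the second, and let $N$ be the corresponding norm in~\eqref{norms}.
By~\eqref{SG}, the hypothesis says that the self-adjoint operator $T$ satisfies
$AI\le T\le BI$ for some $0<A\le B$. Hence
\[
N(\delta-\bba/B)=\|I-T/B\|\le1-A/B<1 ,
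\]
and $\bba/B$ is invertible in $\ell^1$ by Lemma~\ref{geom}.

\smallskip
\textbf{$(*)$\imp(ii) and (xi).} By~\eqref{SG}, the inverses are $s\,\pi(\bba^{-1})$
on $M^1$ and $R(\bba^{-1})$ on $\ell^1$.

\smallskip
\textbf{The chains \eqref{chain1} and \eqref{chain2}.} For any product $T=YX$ of
bounded operators between Banach spaces we have $T^*=X^*Y^*$, and therefore
\begin{align*}
T\text{ invertible}&\Rightarrow T^*\text{ invertible}\Rightarrow T^*\text{ injective}\\
&\Rightarrow Y^*\text{ injective}\Rightarrow Y\text{ has dense range},\\
T\text{ invertible}&\Rightarrow Y\text{ surjective}\Rightarrow Y\text{ has dense range}.
\end{align*}
The step from $Y^*$ to $Y$ is the Hahn--Banach theorem. With the adjoints from
Lemma~\ref{bound}, the choice $T=D_{g,\latt}C_{g,\latt}$ on $M^1$
gives~\eqref{chain1}, and the choice $T=C_{g,\duall}D_{g,\duall}$ on $\ell^1$
gives~\eqref{chain2}.

\smallskip
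\textbf{(vi)\imp(viii).} Suppose that $\bbc\in\ell^\infty$ and
$D_{g,\duall}\bbc=\pi(\bbc)g=0$. The shifts over $\latt$ commute with those over
$\duall$, so for $\lambda\in\latt$ and $h\in M^1$,
\[
\langle\pi(\bbc)\pi(\lambda)g,h\rangle=\langle\pi(\bbc)g,\pi(\lambda)^*h\rangle=0 .
\]
By (vi), the functions $\pi(\lambda)g$ span a dense subspace of $M^1$. Thus the
bounded operator $\pi(\bbc):M^1\to M^\infty$ is zero, and $\bbc=0$ by
Proposition~\ref{coeff}.

\smallskip
\textbf{(ix)\imp(i) and (xiv).} Choose $\gamma\in M^1$ such that
$\bbb=C_{g,\duall}\gamma$ satisfies $\|\delta-\bbb\|_1\le\frac12$. Then $\pi(\bbb)$
on $L^2$ and $R(\bbb)^*$ on $\ell^2$ differ from the identity by at most $\frac12$
in norm. By Lemma~\ref{rep}, for all $f\in L^2$ and $\bbc\in\ell^2$,
\begin{align*}
\tfrac12\|f\|_2&\le\|\pi(\bbb)f\|_2
\le s\,\|D_{\gamma,\latt}\|_{\ell^2\to L^2}\,\|C_{g,\latt}f\|_2 ,\\
\tfrac12\|\bbc\|_2&\le\|R(\bbb)^*\bbc\|_2
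\le\|C_{\gamma,\duall}\|_{L^2\to\ell^2}\,\|D_{g,\duall}\bbc\|_2 .
\end{align*}
These are the lower bounds in (i) and (xiv). The upper bounds hold by
Lemma~\ref{bound}. This proves Theorem~\ref{char}. \qed

\section{An Example and Further Remarks}

\textbf{The classical Wiener Lemma.} Some step of the strength of Lemma~\ref{geom}
is unavoidable, because Theorem~\ref{char} contains Wiener's Lemma for Fourier
series. Take $d=1$ and $\latt=\bZ\times\frac12\bZ$, so that $\duall=2\bZ\times\bZ$.
Choose a smooth $h$ supported in $[0,2]$ with $\sum_k|h(t-k)|^2=1$. Then
$\cG(h,\duall)$ is orthonormal.

Let $u\in\ell^1(\bZ)$ have a Fourier series without zeros, and put
$g=\sum_ku_k\pi(2k,0)h\in M^1$. We have $D_{g,\duall}\bbc=D_{h,\duall}(\bbc*u)$,
with convolution in the first index, so (xiv) holds by Plancherel's theorem.
Condition (x) now provides $\gamma\in M^1$ with $C_{g,\duall}\gamma=\delta$. The
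sequence $v_k=\langle\pi(-2k,0)h,\gamma\rangle$ is summable by~\eqref{sample}, and
\[
(u*v)_j=\langle\pi(-2j,0)g,\gamma\rangle=\delta_{j,0}.
\]
Thus $u$ is invertible in $\ell^1(\bZ)$.

\medskip
\textbf{Optimal bounds.} Lemma~\ref{geom} also gives the known relation between
frame bounds and Riesz bounds~\cite{DLL95,janssen95,RS97} for $g\in M^1$. For real
$t$ let $\bbb=\bba-t\delta$. Both $\pi(\bbb)$ and $R(\bbb)$ are self-adjoint
by~\eqref{SG}, so $N(\bbb)^n=N(\bbb^n)\le\|\bbb^n\|_1$ for both norms
in~\eqref{norms}. Together with Lemma~\ref{geom} this shows that
\[
\|s\,S_{g,\latt}-tI\|_{L^2\to L^2}=\lim_{n\to\infty}\|\bbb^n\|_1^{1/n}
=\|G_{g,\duall}-tI\|_{\ell^2\to\ell^2}.
\]
Taking first $t=0$ and then $t$ large, we see that the spectra of $s\,S_{g,\latt}$
and $G_{g,\duall}$ have the same maximum and the same minimum. Hence
$\cG(g,\latt)$ has frame bounds $A,B$ if and only if $\cG(g,\duall)$ has Riesz
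bounds $sA,sB$.

\begin{thebibliography}{99}

\bibitem{austad}
A.~Austad.
\newblock Spectral invariance of $*$-representations of twisted convolution
algebras with applications in Gabor analysis.
\newblock arXiv:2002.02235, 2020.

\bibitem{balan}
R.~Balan.
\newblock A noncommutative Wiener lemma and a faithful tracial state on Banach
algebras of time-frequency shift operators.
\newblock arXiv:math/0510178, 2005.

\bibitem{BKS}
P.~Balazs, L.~K\"ohldorfer, and M.~Speckbacher.
\newblock Localized frames without inequalities.
\newblock arXiv:2506.02862, 2025.

\bibitem{DLL95}
I.~Daubechies, H.~J. Landau, and Z.~Landau.
\newblock Gabor time-frequency lattices and the Wexler-Raz identity.
\newblock {\em J. Fourier Anal. Appl.}, 1(4):437--478, 1995.

\bibitem{FK98}
H.~G. Feichtinger and W.~Kozek.
\newblock Quantization of TF lattice-invariant operators on elementary LCA groups.
\newblock In {\em Gabor analysis and algorithms}, pages 233--266. Birkh\"auser,
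Boston, 1998.

\bibitem{book}
K.~Gr\"ochenig.
\newblock {\em Foundations of time-frequency analysis}.
\newblock Birkh\"auser, Boston, 2001.

\bibitem{gro07}
K.~Gr\"ochenig.
\newblock Gabor frames without inequalities.
\newblock {\em Int. Math. Res. Not. IMRN}, 2007.
Cited from the preprint arXiv:math/0703379.

\bibitem{GK}
K.~Gr\"ochenig and S.~Koppensteiner.
\newblock Gabor frames: characterizations and coarse structure.
\newblock arXiv:1803.05271, 2018.

\bibitem{GL04}
K.~Gr\"ochenig and M.~Leinert.
\newblock Wiener's lemma for twisted convolution and Gabor frames.
\newblock {\em J. Amer. Math. Soc.}, 17(1):1--18, 2004.

\bibitem{GOR15}
K.~Gr\"ochenig, J.~Ortega-Cerd\`a, and J.~L. Romero.
\newblock Deformation of Gabor systems.
\newblock {\em Adv. Math.}, 277:388--425, 2015.

\bibitem{hul66}
A.~Hulanicki.
\newblock On the spectral radius of hermitian elements in group algebras.
\newblock {\em Pacific J. Math.}, 18(2):277--287, 1966.

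\bibitem{janssen95}
A.~J. E.~M. Janssen.
\newblock Duality and biorthogonality for Weyl-Heisenberg frames.
\newblock {\em J. Fourier Anal. Appl.}, 1(4):403--436, 1995.

\bibitem{jaure}
D.~Jaur\'e.
\newblock Every symmetric discrete group is rigidly symmetric.
\newblock arXiv:2612.19675, 2026.

\bibitem{rieffel88}
M.~A. Rieffel.
\newblock Projective modules over higher-dimensional noncommutative tori.
\newblock {\em Canad. J. Math.}, 40(2):257--338, 1988.

\bibitem{RS97}
A.~Ron and Z.~Shen.
\newblock Weyl--Heisenberg frames and Riesz bases in $L_2(\bR^d)$.
\newblock {\em Duke Math. J.}, 89(2):237--282, 1997.

\end{thebibliography}

\end{document}
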